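\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Heis}{\cat{H'}}
\newcommand{\FS}{\cat{S}}
\newcommand{\X}{\cat{X}}
\newcommand{\V}{\cat{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Categorified Heisenberg Algebra:\\ Completeness and Uniqueness of the\\ Combinatorial Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

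\begin{abstract}
Morton and Vicary represented Khovanov's Heisenberg category by spans on the groupoid of finite sets. We show that their representation is an equivalence onto a natural category of equivariant spans, and we classify all representations of the Heisenberg category by spans of arbitrary groupoids. Every nonempty one is faithful. When automorphism groups are finite, finite sets give the only one up to multiplicity. For integers $q\geq2$, the $q$-deformed category has no nonempty representation of this kind.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The aim of this paper is to determine exactly how Khovanov's categorification $\Heis$ of the Heisenberg algebra~\cite{khovanov} is related to the combinatorics of sets. Let $\FS$ be the groupoid of finite sets and bijections. Adding an element and removing an element are spans from $\FS$ to itself. The main theorem of Morton and Vicary~\cite[Theorem~2.7]{mv} says that these spans, and certain spans of spans between their composites, satisfy Khovanov's relations. This gives a monoidal functor
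\[
C:\Heis\longrightarrow \End_{\cat{Span(Gpd)}}(\FS).
\]
Their theorem leaves two questions. Do Khovanov's relations account for all of the combinatorics? And is the combinatorics forced by the relations? We answer both.

The first answer is a completeness theorem (Theorem~\ref{thm:main}). The groupoid $\FS$ acts on itself by disjoint union, and everything in the image of $C$ respects this action. We prove that $\Heis$ is \emph{equivalent} to the monoidal category of spans on $\FS$, and spans of spans, built from finitely generated free $\FS$-modules. A second form of the theorem uses countably infinite sets and needs no equivariance. No subtraction is used, so we obtain a canonical basis of Khovanov's category with non-negative structure constants. It is indexed by pairs of histories with the same initial and final states.

The second answer is a Stone--von Neumann theorem for groupoids (Theorem~\ref{thm:class}). With no finiteness hypothesis, representations of $\Heis$ by spans correspond, up to equivalence, to functors
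\[
\rho:\V\longrightarrow\cat N,
\]
where $\V$ is any groupoid and $\cat N$ is the groupoid of sets and bijections defined modulo finite subsets. If the states have finite automorphism groups, as they do in the tame setting of~\cite{mv}, then the representation is $\V\times\FS$, with $\Heis$ acting on the second factor through $C$.

Together these arguments show that every nonempty representation is faithful (Theorem~\ref{thm:faithful}). Moreover $C$ stays faithful with coefficients in any commutative ring, although its linearization is not faithful in positive characteristic. In Section~\ref{sec:deform} we show that the construction cannot be $q$-deformed, or extended to higher central charge, within spans of groupoids.

\subsection{Khovanov's category}

We write $P$ and $Q$ for the upward and downward strands. Juxtaposition denotes tensor product, $\circ$ denotes composition, and an object also stands for its identity. As in~\cite{mv}, we do not assume that morphisms have negatives. So $\Heis$ is the strict monoidal category with biproducts, over which the tensor product distributes, generated by $P$, $Q$ and a crossing, two cups and two caps:
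\[
s:PP\to PP,\qquad \eta:1\to QP,\quad \eps:PQ\to1,\qquad \eta':1\to PQ,\quad \eps':QP\to 1 .
\]
Diagrams are taken up to planar isotopy. This means that $(\eta,\eps)$ and $(\eta',\eps')$ are adjunctions, and that they give the same mate $\bar s:QQ\to QQ$ of $s$. The sideways crossings are
\[
\sigma=(QP\eps)\circ(QsQ)\circ(\eta PQ),\qquad
\sigma'=(\eps'PQ)\circ(QsQ)\circ(QP\eta'),
\]
and the left curl is $\mathsf c=(\eps'P)\circ(Qs)\circ(\eta P)$. The remaining relations are
\begin{gather}
s\circ s=\id,\qquad (sP)\circ(Ps)\circ(sP)=(Ps)\circ(sP)\circ(Ps),\label{eq:cox}\\
\sigma'\circ\sigma=\id,\qquad \sigma\circ\sigma'+\eta\circ\eps'=\id,\qquad \eps'\circ\eta=\id,\qquad \mathsf c=0.\label{eq:heis}
\end{gather}
We have $\eps'\circ\sigma=\eps\circ(\mathsf cQ)$ and $\sigma'\circ\eta=(\mathsf cQ)\circ\eta'$. Hence \eqref{eq:heis} says exactly that
\begin{equation}\label{eq:inv}
(\sigma,\eta):PQ\oplus1\longrightarrow QP
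\end{equation}
is invertible, and that its inverse has components $\sigma'$ and $\eps'$. Khovanov's category over a commutative ring $\Bbbk$ is obtained by applying $\Bbbk\otimes_{\mathbb N}-$ to the hom-monoids.

There are two symmetries, each given by reflecting diagrams and reversing their orientations. The \emph{flip} reverses composition, fixes the objects, $s$ and $\bar s$, and exchanges $\eta\leftrightarrow\eps'$, $\eps\leftrightarrow\eta'$ and $\sigma\leftrightarrow\sigma'$. The \emph{mirror} reverses the tensor product, exchanges $P\leftrightarrow Q$ and $s\leftrightarrow\bar s$, and fixes the cups, the caps, $\sigma$ and $\sigma'$.

\subsection{Groupoidification and linear representations}

The creation and annihilation spans go back to Baez and Dolan~\cite{bd}, and their link with $\Heis$ was found in~\cite{mv}. Most later work on $\Heis$ has concerned linear representations. Khovanov~\cite{khovanov} gave a basis of dotted diagrams, and proved its independence using modules over large symmetric groups. Faithfulness of $C$ with coefficients of characteristic zero can be extracted from that argument. Kvinge, Licata and Mitchell~\cite{klm} identified $\End(1)$ with the algebra of shifted symmetric functions. On $\End(1)$ our basis consists of the closed permutation diagrams which they study, and its positivity is that of the Ivanov--Kerov algebra of partial permutations~\cite{ik}. Creedon~\cite{creedon} relates $\End(P^m)$ to stable centralizer algebras of symmetric groups. Our proof of completeness does not use these results. Spans of spans of finite groupoids have been studied in depth by Balmer and Dell'Ambrogio~\cite{bda}.

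The closest uniqueness result we know is due to Gaetz~\cite{gaetz}. It says that the symmetric groups form the only tower of finite groups, starting from the trivial group, whose induction and restriction satisfy the Heisenberg relation on characters. We assume the relations between 2-morphisms, but we do not assume that the groups are finite, that they form a tower, that there is a lowest state, or that the creation span is a functor. The idea of recovering all the structure from the invertibility of \eqref{eq:inv} is taken from Brundan~\cite{brundan}. The objects which appear in our classification are the near actions studied by Cornulier~\cite{cornulier}.

\section{Representations by spans}

\subsection{Spans of groupoids}

Groupoids are essentially small, apart from $\cat N$. Pullbacks and fibres are always the weak ones. We use the bicategory $\cat{Span(Gpd)}$ of~\cite[\S2.5]{mv}, without the tameness conditions. The construction makes sense in any $(2,1)$-category with finite limits~\cite{haugseng}.

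We write $\End(\X)$ for the monoidal category of spans $\X\leftarrow\cat Y\to\X$, with the source on the right. Objects of $\X$ are \emph{states}, and objects of the apex $\cat Y$ are \emph{histories}. Viewing spans as groupoids over $\X\times\X$, a 2-morphism $\phi:F\to G$ is an equivalence class of spans $F\leftarrow\cat Z\to G$ over $\X\times\X$. We call $\cat Z\to F$ its \emph{backward leg}. Disjoint union gives biproducts and sums. Exchanging the legs gives the converse $\phi^\dagger:G\to F$, and this operation reverses composition and preserves tensor products and sums.

A 2-morphism is \emph{connected} if $\cat Z$ is connected. By splitting $\cat Z$ into components, we see that a 2-morphism is determined by the \emph{multiplicities} with which the connected 2-morphisms occur in it. These are cardinals, and they add under sums.

A \emph{representation} of $\Heis$ on $\X$ is a monoidal functor $\Heis\to\End(\X)$ which preserves biproducts. Two representations are \emph{equivalent} if they become monoidally isomorphic when their groupoids are identified along some equivalence.

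\subsection{Maps and adjunctions}

A 2-morphism is a \emph{map} if its backward leg is an equivalence. Maps $F\to G$ are the same as isomorphism classes of functors over $\X\times\X$. They include the injections into a disjoint union, and they are closed under composition and tensor product. The following fact is standard.

\begin{lemma}\label{lem:invertible}
A 2-morphism $\phi$ is invertible if and only if both its legs are equivalences. In that case $\phi^{-1}=\phi^\dagger$.
\end{lemma}
\begin{proof}
Let $F\xleftarrow{u}\cat Z\to G$ have inverse $G\xleftarrow{u'}\cat Z'\to F$. The backward legs of both composites are equivalences. So $u'$ has a section up to isomorphism, and hence so does its pullback $p:\cat Z\times_G\cat Z'\to\cat Z$. Since $up$ is an equivalence, $p$ also has a left inverse. Thus $p$ and $u$ are equivalences. The same argument applied to $\phi^\dagger$ deals with the other leg. The rest is immediate.
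\end{proof}

For a functor $g:\X\to\X$, put
\[
g_!=(\X\xleftarrow{g}\X\xrightarrow{\id}\X),\qquad g^*=(\X\xleftarrow{\id}\X\xrightarrow{g}\X).
\]
Maps $g_!\to h_!$ correspond bijectively to natural isomorphisms $g\Rightarrow h$, and so do maps $g^*\to h^*$. The span $g_!g^*$ has apex $\X$ and both legs $g$. The span $g^*g_!$ has as apex the groupoid $(g\downarrow g)$ of triples $(a,b,t:ga\to gb)$, with source $a$ and target $b$.

The \emph{standard adjunction} $g_!\dashv g^*$ has as unit the map $x\mapsto(x,x,\id)$, and as counit the map $g$. For a natural automorphism $t$ of $g$, the mate of the map $g_!\to g_!$ given by $t$ is the map $g^*\to g^*$ given by $t^{-1}$.

\begin{lemma}\label{lem:unit}
An adjunction $F\dashv G$ in $\End(\X)$ whose unit is a map is isomorphic to a standard adjunction $f_!\dashv f^*$.
\end{lemma}
\begin{proof}
Write $F=(\X\xleftarrow{b}\cat Y\xrightarrow{a}\X)$. The converse span is a right adjoint of $F$, with unit $\X\xleftarrow{a}\cat Y\to(b\downarrow b)$, where the second arrow is the diagonal; see~\cite[Lemma~2.2]{mv} or~\cite{haugseng}. By uniqueness of adjoints, this unit differs from the given one by an invertible 2-morphism. By Lemma~\ref{lem:invertible} it is therefore a map, so $a$ is an equivalence. Hence $F\cong f_!$ with $f=ba^{-1}$, and uniqueness of adjoints finishes the proof.
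\end{proof}

\subsection{Ladders}

We can now remove spans from the description of a representation.

\begin{definition}
A \emph{ladder} is a groupoid $\X$ with a functor $f:\X\to\X$ and a natural automorphism $s$ of $f^2$. We require that \eqref{eq:cox} holds with $f$ in place of $P$, and that the functor
\[
\Phi:\X\sqcup\X\longrightarrow(f\downarrow f)
\]
given by $y\mapsto(fy,fy,s_y)$ on the first copy and by $x\mapsto(x,x,\id)$ on the second is an equivalence. An \emph{equivalence of ladders} is an equivalence $e:\X\to\X'$ with an isomorphism $ef\cong f'e$ which carries $s$ to $s'$.
\end{definition}

\begin{proposition}\label{prop:ladder}
Every ladder gives a representation with $P=f_!$ and $Q=f^*$, in which $(\eta,\eps)$ is the standard adjunction, the crossing is the map $s$, and $\eta'=\eps^\dagger$, $\eps'=\eta^\dagger$. This gives a bijection between equivalence classes of ladders and of representations.
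\end{proposition}
\begin{proof}
First take any functor $f$ and any natural involution $s$ of $f^2$, and compute $\sigma$ using the standard adjunction. A history of $QPPQ$ is a triple $(y,b,t:f^2y\to fb)$ with source $fy$ and target $b$. The three factors of $\sigma$ act on a history $y$ of $PQ$ by
\begin{equation}\label{eq:sigma}
y\longmapsto(y,fy,\id)\longmapsto(y,fy,s_y)\longmapsto(fy,fy,s_y).
\end{equation}
So $(\sigma,\eta)$ is the map $\Phi$.

Suppose we have a ladder. Taking converses shows that $(\eta',\eps')$ is an adjunction. Since $s^\dagger=s$, the two mates of $s$ are converse to each other. They are involutions, so they agree by Lemma~\ref{lem:invertible}. We also have $\sigma'=\sigma^\dagger$, so $\sigma'$ and $\eps'$ are the components of $\Phi^\dagger=\Phi^{-1}$. Thus all the relations hold.

Conversely, take a representation. By Lemma~\ref{lem:invertible}, the image of \eqref{eq:inv} is a map, and hence so is the image of $\eta$. By Lemma~\ref{lem:unit} we may assume that $(\eta,\eps)$ is a standard adjunction $f_!\dashv f^*$. The crossing is invertible, so it is a map, given by a natural automorphism $s$ of $f^2$ satisfying \eqref{eq:cox}. The functor $\Phi$ is an equivalence because \eqref{eq:inv} is invertible. Finally $\eps'$ is a component of $\Phi^{-1}$, so $\eps'=\eta^\dagger$. A counit determines its unit, so $\eta'=\eps^\dagger$.

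Equivalent ladders clearly give equivalent representations. In the other direction, the component at $P$ of a monoidal isomorphism is, by Lemma~\ref{lem:invertible}, a natural isomorphism $f\cong f'$, and it carries $s$ to $s'$.
\end{proof}

\section{Classification of representations}

\subsection{Fock groupoids}

A \emph{near bijection} between two sets is a bijection between cofinite subsets of them, where we identify two such bijections if they agree on a smaller cofinite subset~\cite{cornulier}. Sets and near bijections form a groupoid $\cat N$. Every injection with cofinite image gives a morphism of $\cat N$. We write $[n]=\{1,\dots,n\}$, and identify $[m]\sqcup[n]$ with $[m+n]$ in order.

For a functor of groupoids $\rho:\V\to\cat N$, the \emph{Fock groupoid} $\cat F(\rho)$ is defined as follows.
\begin{itemize}
\item \textbf{Objects} are triples $(v,T,g)$, with $v\in\V$, $T$ a set, and $g:\rho(v)\to T$ a near bijection.
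\item \textbf{Morphisms} $(v,T,g)\to(v',T',g')$ are pairs consisting of a morphism $h:v\to v'$ and a bijection $j:T\to T'$, such that $jg=g'\rho(h)$ in $\cat N$.
\end{itemize}
We think of $\V$ as a groupoid of vacua, and of $\rho(v)$ as a background of particles. A state differs from its background in finitely many particles. Let $f(v,T,g)=(v,[1]\sqcup T,g)$, and let $s$ exchange the two points added by $f^2$.

\begin{lemma}\label{lem:fock}
This makes $\cat F(\rho)$ a ladder.
\end{lemma}
\begin{proof}
The relations \eqref{eq:cox} are clear. The fibre of $f$ over $x=(v,T,g)$ consists of pairs $(y,\alpha:fy\to x)$. Sending such a pair to $\alpha(1)$ is an equivalence with the set $T$. Indeed, each $t\in T$ arises from $y=(v,T\setminus\{t\},g)$, and an isomorphism $fy\to fy'$ fixing $1$ comes from a unique isomorphism $y\to y'$. Now restrict $\Phi$ to the fibres over the target state $x$. Under these identifications it becomes the evident bijection $T\sqcup[1]\to[1]\sqcup T$. So $\Phi$ is an equivalence.
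\end{proof}

\begin{example}\label{ex:fock}
If $\V$ is a point and $\rho$ picks the empty set, we get $\FS$ with the representation $C$. If $\V$ is the full subgroupoid of $\cat N$ on the countably infinite sets, we get the groupoid $\cat I$ of countably infinite sets and bijections. If $\V$ is the group $\mathbb Z^n$, with $n\geq1$, shifting $n$ copies of $\mathbb N$ independently, then $\cat F(\rho)$ is connected. Its automorphism group consists of the permutations which are eventually translations on each copy. So each of these groups, known as the Houghton groups, carries a representation of $\Heis$.
\end{example}

\subsection{Particles}

Fix an arbitrary ladder $(\X,f,s)$. We first recover the particles in a state. For $x\in\X$, let $\Omega(x)$ be the set of isomorphism classes of pairs $(y,\alpha:fy\to x)$. This is functorial in $x$.

Since $\Phi$ is full on the second copy of $\X$, parallel morphisms with the same image under $f$ are equal. So $f$ is faithful, and an isomorphism between two such pairs is unique when it exists. Restricting $\Phi$ to the fibres over the target state $x$ gives a natural bijection
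\begin{equation}\label{eq:theta}
[1]\sqcup\Omega(x)\longrightarrow\Omega(fx),\qquad 1\mapsto(x,\id),\qquad (y,\alpha)\mapsto(fy,\,f\alpha\circ s_y).
\end{equation}
Iterating, we identify $\Omega(f^nx)$ with $[n]\sqcup\Omega(x)$, where $1$ is the point added last. By \eqref{eq:cox}, the group $S_n$ acts on the functor $f^n$, with the transposition $(i,i+1)$ acting as $f^{i-1}sf^{n-i-1}$.

\begin{lemma}\label{lem:particles}
\begin{enumerate}
\item[(a)] The induced action of $S_n$ on $[n]\sqcup\Omega(x)$ is the usual one on $[n]$, and is trivial on $\Omega(x)$.
\item[(b)] For every injection $j:[n]\to\Omega(x)$ there is a pair $(y,\alpha:f^ny\to x)$ with $\Omega(\alpha)|_{[n]}=j$. It is unique up to unique isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By naturality of \eqref{eq:theta}, it is enough to compute $\Omega(s_x)$. The points $1$ and $2$ of $\Omega(f^2x)$ are $(fx,\id)$ and $(fx,s_x)$, and composition with $s_x$ exchanges them. A point $(y,\alpha)$ of $\Omega(x)$ becomes $(f^2y,\beta)$, where $\beta=f^2\alpha\circ fs_y\circ s_{fy}$. Naturality of $s$ and the braid relation give
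\[
s_x\circ\beta=f^2\alpha\circ s_{fy}\circ fs_y\circ s_{fy}=\beta\circ fs_y .
\]
So $s_y$ is an isomorphism from $(f^2y,s_x\circ\beta)$ to $(f^2y,\beta)$, and this point is fixed.

(b) We use induction, the case $n=0$ being trivial. Choose $(z,\beta)$ representing $j(1)$. Then $\Omega(\beta)$ sends $1$ to $j(1)$, and identifies $\Omega(z)$ with the rest of $\Omega(x)$. The other values of $j$ therefore give an injection $j':[n-1]\to\Omega(z)$. Any $\alpha:f^ny\to x$ with $\Omega(\alpha)(1)=j(1)$ equals $\beta\circ f\gamma$ for a unique $\gamma:f^{n-1}y\to z$, and $\alpha$ induces $j$ exactly when $\gamma$ induces $j'$. So the groupoids of pairs for $j$ and for $j'$ are isomorphic.
\end{proof}

\subsection{Vacua}

There need not be any state without particles. We therefore construct the vacua by inverting the operation of adding a particle.

Define a category $\cat E$ with the same objects as $\X$. A morphism $y\to x$ is a class $[\alpha]$ of isomorphisms $\alpha:f^ny\to x$, for some $n\geq0$, modulo precomposition with $S_n$. Its composite with the class of $\beta:f^mx\to w$ is $[\beta\circ f^m\alpha]$, which is well defined by naturality of the $S_m$-action. This is a form of Quillen's bracket construction~\cite{grayson}. The morphisms with $n=0$ form the subcategory $\X$.

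Restricting $\Omega(\alpha)$ to $\Omega(y)$ extends $\Omega$ to a functor from $\cat E$ to sets and injections with cofinite image. By the \emph{image} of a morphism $u$ we mean the image of $\Omega(u)$.

\begin{lemma}\label{lem:fractions}
Every cofinite subset of $\Omega(x)$ is the image of a morphism of $\cat E$. If the image of $u:y\to x$ is contained in that of $v:z\to x$, then $u=vw$ for a unique $w$.
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:particles}(b) to an enumeration of the complement.

For the second, represent $u$ and $v$ by $\alpha:f^ny\to x$ and $\beta:f^mz\to x$. Then $\Omega(\beta)([m])\subseteq\Omega(\alpha)([n])$. After changing $\alpha$ by a permutation, we may assume that $\Omega(\alpha)$ and $\Omega(\beta)$ agree on $[m]$. Lemma~\ref{lem:particles}(b) gives $\gamma:f^{n-m}y\to z$ with $\alpha=\beta\circ f^m\gamma$, and we take $w=[\gamma]$. If $[\gamma']$ is another solution, then $f^m\gamma'=f^m\gamma\circ\pi$ for some $\pi\in S_n$. Applying $\Omega$ shows that $\pi$ fixes $[m]$ pointwise. So $\pi$ acts as $f^m\pi_0$ with $\pi_0\in S_{n-m}$, and $\gamma'=\gamma\circ\pi_0$ because $f$ is faithful.
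\end{proof}

It follows that every morphism of $\cat E$ is monic. By intersecting images, we also see that any two morphisms with a common target can be completed to a commutative square. So the class of all morphisms of $\cat E$ admits a calculus of right fractions~\cite[Chapter~I]{gz}. Let $\V_\X$ be the groupoid obtained by inverting them all. Each of its morphisms has the form $u'u^{-1}$, and two parallel morphisms of $\cat E$ become equal in it exactly when they agree after precomposition with some morphism of $\cat E$. The functor $\Omega$ induces a functor
\[
\rho_\X:\V_\X\longrightarrow\cat N.
\]

\subsection{Classification theorem}

\begin{theorem}\label{thm:class}
Every representation of $\Heis$ by spans of groupoids is equivalent to the representation on a Fock groupoid $\cat F(\rho)$. The representations given by $\rho:\V\to\cat N$ and $\rho':\V'\to\cat N$ are equivalent if and only if there is an equivalence $e:\V\to\V'$ with $\rho'e\cong\rho$.
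\end{theorem}
\begin{proof}
By Proposition~\ref{prop:ladder} we may work with ladders. For a ladder $\X$, define
\[
\Psi:\X\to\cat F(\rho_\X),\qquad x\mapsto(x,\Omega(x),\id),\qquad a\mapsto(a,\Omega(a)).
\]

\emph{$\Psi$ is faithful.} Suppose $\Psi(a)=\Psi(a')$. Then $a[\alpha]=a'[\alpha]$ in $\cat E$ for some $\alpha$, so $a\alpha=a'\alpha\pi$ for a permutation $\pi$. Since $\Omega(a)=\Omega(a')$, Lemma~\ref{lem:particles}(a) gives $\pi=1$. Hence $a=a'$.

\emph{$\Psi$ is full.} Let $(u'u^{-1},j):\Psi(x)\to\Psi(x')$ be a morphism, with $u:y\to x$ and $u':y\to x'$. The injections $j\Omega(u)$ and $\Omega(u')$ agree on a cofinite subset of $\Omega(y)$. By Lemma~\ref{lem:fractions}, we may change $y$ so that they are equal. Then $j$ matches the complements of the images of $u$ and $u'$. We can therefore choose representatives $\alpha:f^ny\to x$ and $\alpha':f^ny\to x'$, with the same $n$, such that $j\Omega(\alpha)=\Omega(\alpha')$. The given morphism is $\Psi(\alpha'\alpha^{-1})$.

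\emph{$\Psi$ is essentially surjective.} Given $(x,T,g)$, choose $u:y\to x$ whose image is the domain of a representative of $g$. This gives an injection $\Omega(y)\to T$ with cofinite image, which extends to a bijection $j:[n]\sqcup\Omega(y)\to T$. Let $i:y\to f^ny$ be the class of the identity. Then $(ui^{-1},j)$ is an isomorphism $\Psi(f^ny)\to(x,T,g)$.

The morphisms $[\id_{fx}]:x\to fx$ of $\cat E$, together with the bijections \eqref{eq:theta}, give a natural isomorphism $f\Psi\cong\Psi f$. It respects $s$, because $[s_x]=[\id]$ as morphisms $x\to f^2x$, and because $\Omega(s_x)$ is the transposition. So $\Psi$ is an equivalence of ladders.

Both constructions respect equivalences, so it remains to recover $\rho$ from $\X=\cat F(\rho)$. By the proof of Lemma~\ref{lem:fock}, we have $\Omega(v,T,g)=T$. A morphism $(v,T,g)\to(v',T',g')$ of $\cat E$ is then a pair $(h,j)$, where $h:v\to v'$, and $j:T\to T'$ is an injection with cofinite image such that $jg=g'\rho(h)$. Projection to $\V$ induces a functor $e:\V_\X\to\V$, which is surjective on objects. It is full, since for any $h$ the near bijection $g'\rho(h)g^{-1}$ is represented by an injection defined on a cofinite subset of $T$. It is faithful, since parallel morphisms $(h,j)$ and $(h,j')$ agree on a cofinite subset. Finally, the near bijections $g$ form an isomorphism $\rho e\cong\rho_\X$.
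\end{proof}

Both constructions also preserve disjoint unions. The indecomposable representations therefore correspond to connected $\V$. In other words, they correspond to groups equipped with a near action on a set, in the sense of~\cite{cornulier}.

\begin{corollary}\label{cor:svn}
Let $\Heis$ act by spans on a groupoid whose automorphism groups are finite. Then the representation is equivalent to $\V\times\FS$, with the action $C$ on the second factor. The groupoid $\V$ is unique up to equivalence.
\end{corollary}
\begin{proof}
Every finitely supported permutation of $T$ gives an automorphism of $(v,T,g)$. So all the sets $T$ and $\rho(v)$ are finite. There is exactly one near bijection between two finite sets, and so $\cat F(\rho)=\V\times\FS$.
\end{proof}

\section{Completeness of the graphical calculus}

\subsection{Admissible spans}

The functor $C$ is not full. For example, the 2-morphism $1\to1$ which keeps the empty set and discards all other states is not in its image. A diagram has to treat sets of different sizes uniformly. We give two ways to express this, by defining \emph{admissible} groupoids, functors and natural isomorphisms for $\X=\FS$ and for $\X=\cat I$.
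\begin{itemize}
\item \textbf{Finite sets.} A \emph{module} is a groupoid with a right action of the monoidal groupoid $(\FS,\sqcup)$. The admissible groupoids are the modules equivalent to finite disjoint unions of copies of $\FS$. The admissible functors and isomorphisms are module functors and module transformations. Pullbacks and disjoint unions of modules are computed on the underlying groupoids, and equivalences are detected there.
\item \textbf{Countably infinite sets.} The admissible groupoids are those equivalent to finite disjoint unions of copies of $\cat I$. The admissible functors are those whose fibres are equivalent to finite or countable sets. All natural isomorphisms are admissible.
\end{itemize}
In both cases the functor $f=[1]\sqcup-$ and the transformation $s$ are admissible. An admissible functor from $\X$ to a disjoint union of copies of $\X$ lands in one copy.

\begin{lemma}\label{lem:rigid}
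In both cases, every admissible functor $\X\to\X$ is admissibly isomorphic to some $f^k$. Admissible isomorphisms $f^k\Rightarrow f^l$ exist only for $k=l$, and are then exactly the elements of $S_k$.
\end{lemma}
\begin{proof}
For any module $\cat Y$, evaluation at the empty set is an equivalence from the groupoid of module functors $\FS\to\cat Y$ to $\cat Y$. Taking $\cat Y=\FS$ proves the first case.

An admissible functor $\cat I\to\cat I$ amounts to an injective endomorphism of $\Sym(\mathbb N)$ whose image has at most countable index. By a theorem of Dixon, Neumann and Thomas~\cite{dnt}, a subgroup of index less than $2^{\aleph_0}$ lies between the pointwise and setwise stabilizers of a finite set $U$. So the image is $K\times\Sym(\mathbb N\setminus U)$, with $K$ finite. Since $\Sym(\mathbb N)$ has no nontrivial finite normal subgroup, $K$ is trivial. Every automorphism of $\Sym(\mathbb N)$ is inner~\cite{su}, so the functor is isomorphic to $f^{|U|}$.

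A natural isomorphism $f^k\Rightarrow f^l$ is a $\Sym(\mathbb N)$-equivariant bijection $[k]\sqcup\mathbb N\to[l]\sqcup\mathbb N$. It matches the fixed sets $[k]$ and $[l]$, and it is the identity on $\mathbb N$ because $\Sym(\mathbb N)$ has trivial centre.
\end{proof}

The ladder condition says that the pullback of $f$ along $f$ is $(f,\id):\X\sqcup\X\to\X$. By induction, the pullback of $f$ along $f^n$ consists of $f$ and $n$ copies of the identity. A second induction shows that the pullback of $f^m$ along $f^n$ is admissible. So admissible groupoids and functors are closed under pullback.

We therefore have a monoidal category $\cat B(\X)$, defined like $\End(\X)$ but using only admissible data, both in the spans of spans and in the equivalences between them. The construction of Proposition~\ref{prop:ladder}, and the check of the relations, use only admissible data. They give a monoidal functor
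\[
C_\X:\Heis\longrightarrow\cat B(\X).
\]
Forgetting the module structures turns $C_\FS$ into $C$. The category $\cat B(\cat I)$ is a subcategory of $\End(\cat I)$.

By Lemma~\ref{lem:rigid}, each object of $\cat B(\X)$ is isomorphic to a finite sum of the spans
\[
M_{a,b}=(\X\xleftarrow{f^a}\X\xrightarrow{f^b}\X)\cong C_\X(P^aQ^b).
\]
Consider a span of spans from $M_{a,b}$ to $M_{c,d}$ with apex $\X$. Up to equivalence, it has a backward leg $f^k$, a forward leg $f^l$, and two natural isomorphisms, which are bijections
\[
\pi:[a]\sqcup[k]\to[c]\sqcup[l],\qquad \tau:[b]\sqcup[k]\to[d]\sqcup[l].
\]
By Lemma~\ref{lem:rigid}, every admissible self-equivalence of $\X$ is isomorphic to the identity. So two quadruples $(k,l,\pi,\tau)$ and $(k',l',\pi',\tau')$ give the same 2-morphism exactly when $k=k'$, $l=l'$, and there are $\kappa\in S_k$ and $\lambda\in S_l$ with
\begin{equation}\label{eq:coset}
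\pi'\circ(\id\sqcup\kappa)=(\id\sqcup\lambda)\circ\pi,\qquad
\tau'\circ(\id\sqcup\kappa)=(\id\sqcup\lambda)\circ\tau .
\end{equation}
Let $\mathcal D=\mathcal D(a,b;c,d)$ be the set of these classes of quadruples. A general apex is a finite union of copies of $\X$, and an equivalence between two apexes matches up the copies. Hence
\begin{equation}\label{eq:free}
\Hom_{\cat B(\X)}(M_{a,b},M_{c,d})=\mathbb N[\mathcal D],
\end{equation}
the free commutative monoid on $\mathcal D$.

\subsection{Standard diagrams}

We now work inside $\Heis$. Call a word \emph{normal} if it has the form $P^aQ^b$. The \emph{elementary} morphisms between normal words are the identities, the crossings $s$ or $\bar s$ of two adjacent strands, the \emph{middle cups} $P^a\eta'Q^b$, and the \emph{middle caps} $P^a\eps Q^b$. Using the crossings, $S_m$ acts on $P^m$, with strands numbered from the left, and $S_n$ acts on $Q^n$, with strands numbered from the right.

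The \emph{standard diagram} of a quadruple $(k,l,\pi,\tau)$ is the following composite, in which all cups and caps are middle ones:
\[
P^aQ^b\xrightarrow{\ k\text{ cups}\ }P^{a+k}Q^{b+k}\xrightarrow{\ \pi\otimes\tau\ }P^{c+l}Q^{d+l}\xrightarrow{\ l\text{ caps}\ }P^cQ^d .
\]
A crossing slides around nested cups or caps, and is its own inverse. So nested cups and caps absorb $\kappa\otimes\kappa$ and $\lambda\otimes\lambda$, and the standard diagram depends only on the class of the quadruple in $\mathcal D$.

\begin{lemma}\label{lem:value}
In the representation given by any ladder $\X$, the standard diagram of $(k,l,\pi,\tau)$ becomes the span of spans with apex $\X$, legs $f^k$ and $f^l$, and natural isomorphisms $\pi$ and $\tau$. The same holds for the functors $C_\X$.
\end{lemma}
\begin{proof}
A middle cap becomes the map $f:M_{a+1,b+1}\to M_{a,b}$, with identity natural isomorphisms. A middle cup becomes its converse. The crossings $s$ and $\bar s$ become the identity on the apex, with $s=s^{-1}$ acting on the target leg and on the source leg respectively. Composing these gives the result.
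\end{proof}

To show that standard diagrams span, we need four identities:
\begin{align}
(\sigma P)\circ(P\eta)&=(Qs)\circ(\eta P),\label{eq:p1}\\
(\eps P)\circ(P\sigma)&=(P\eps)\circ(sQ),\label{eq:p2}\\
(Q\eps)\circ(\sigma Q)&=(\eps Q)\circ(P\bar s),\label{eq:p3}\\
(Qs)\circ(\sigma P)\circ(P\sigma)&=(\sigma P)\circ(P\sigma)\circ(sQ).\label{eq:p4}
\end{align}
The first three are planar isotopies. For the fourth, \eqref{eq:p1} gives
\[
(\sigma P)\circ(P\sigma)=(QPP\eps)\circ(QPsQ)\circ(QsPQ)\circ(\eta PPQ),
\]
and \eqref{eq:p4} then follows from the braid relation.

\begin{lemma}\label{lem:elementary}
Every morphism between normal words is a finite sum of composites of elementary morphisms.
\end{lemma}
\begin{proof}
A word which is not normal contains a factor $QP$, at which \eqref{eq:inv} splits it as a biproduct. Each summand has fewer pairs consisting of a $Q$ to the left of a $P$. Repeating this, we write every word as a biproduct of normal words. Two factors $QP$ cannot overlap, so splittings at different places commute, by the interchange law. By induction, the resulting injections and projections do not depend on the order of splitting.

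Call a morphism between words \emph{good} if all its matrix entries for these decompositions are sums of composites of elementary morphisms. We show that every morphism is good. Good morphisms are closed under sums, composition, the flip and the mirror. Since the order of splitting does not matter, a morphism is good if its entries for some partial splitting are good.

The generators are good: $s$, $\eps$ and $\eta'$ are elementary, $\eta$ is an injection, and $\eps'$ is a projection. It remains to show that good morphisms are closed under tensoring with $P$ and $Q$. By the mirror, we need only tensor on the left. By first splitting the original source and target, we need only treat $Pe$ and $Qe$ for an elementary morphism $e$. The morphism $Pe$ is elementary.

For $Qe$, we may suppose that $e=P^ie_0w$, where $w$ is a word and $e_0$ is one of $Q^j\bar s$, $\eps$, $\eta'$, $s$. Split the prefix $QP^i$ of the source and target into $P^iQ$ and $i$ copies of $P^{i-1}$. Then $Qe$ becomes diagonal. Its entries are copies of the elementary morphism $P^{i-1}e_0w$, and one copy of $P^i(Qe_0)w$. We check this last entry in each case.
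\begin{itemize}
\item If $e_0=Q^j\bar s$, it is elementary.
\item If $e_0=\eps$, then $w$ is a power of $Q$. Split $QPQ$ into $PQQ\oplus Q$. By \eqref{eq:p3} and the adjunction, the components of $Q\eps$ are $(\eps Q)\circ(P\bar s)$ and the identity. So the entry is good.
\item The case $e_0=\eta'$ follows by the flip.
\item If $e_0=s$, split $QPP$ into $PPQ\oplus P\oplus P$, with injections $(\sigma P)\circ(P\sigma)$, $(\sigma P)\circ(P\eta)$ and $\eta P$. By \eqref{eq:p1}, the involution $Qs$ exchanges the last two summands. By \eqref{eq:p4}, it acts as $sQ$ on the first. Finally, $P^isQw$ becomes diagonal, with elementary entries, when we split $Qw$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:span}
Every morphism between normal words is a finite sum of standard diagrams.
\end{lemma}
\begin{proof}
We first move a cup past a cap. We have $\eta'\circ\eps=(\eps PQ)\circ(PQ\eta')$, which passes through $PQPQ$. Insert $\id=\eta\circ\eps'+\sigma\circ\sigma'$ on the middle two strands. The first term straightens to the identity. Applying \eqref{eq:p2} and the flip of \eqref{eq:p3} to the second, we obtain
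\begin{equation}\label{eq:exchange}
\eta'\circ\eps=\id_{PQ}+(P\eps Q)\circ(s\otimes\bar s)\circ(P\eta'Q).
\end{equation}
In terms of histories, this says that if we forget a marked particle and then mark one, the new particle is either the old one or a different one.

By Lemma~\ref{lem:elementary}, it suffices to show that $e\circ D$ is a sum of standard diagrams when $e$ is elementary and $D$ is standard. If $e$ is a cap, then $e\circ D$ is standard. If $e$ is a crossing, it moves past the caps of $D$ by the interchange law, and again $e\circ D$ is standard.

If $e$ is a cup, we use induction on the number of caps in $D$. When there are none, $e$ moves past the permutations by the interchange law. Otherwise $D=(\text{cap})\circ D'$, where $D'$ is standard with one cap fewer. Then \eqref{eq:exchange} gives
\[
e\circ D=D'+(\text{cap})\circ(\text{two crossings})\circ(\text{cup})\circ D'.
\]
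The induction hypothesis and the two previous cases complete the proof.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
The functors $C_\FS:\Heis\to\cat B(\FS)$ and $C_{\cat I}:\Heis\to\cat B(\cat I)$ are monoidal equivalences. The commutative monoid $\Hom_{\Heis}(P^aQ^b,P^cQ^d)$ is free on the standard diagrams, indexed by $\mathcal D(a,b;c,d)$.
\end{theorem}
\begin{proof}
Consider the homomorphisms
\[
\mathbb N[\mathcal D]\longrightarrow\Hom_{\Heis}(P^aQ^b,P^cQ^d)\xrightarrow{\ C_\X\ }\Hom_{\cat B(\X)}(M_{a,b},M_{c,d}),
\]
where the first sends a class to its standard diagram. The first is surjective by Lemma~\ref{lem:span}. The composite is bijective by Lemma~\ref{lem:value} and \eqref{eq:free}. So both are bijective. Every object of $\Heis$ is a biproduct of normal words, and every object of $\cat B(\X)$ is a biproduct of the spans $M_{a,b}$. Hence $C_\X$ is fully faithful and essentially surjective.
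\end{proof}

\begin{corollary}
For any words $u$ and $v$, and any commutative ring $\Bbbk$, the space of morphisms $u\to v$ in Khovanov's category over $\Bbbk$ has a canonical basis indexed by the isomorphism classes of objects of
\[
C(u)\times_{\FS\times\FS}C(v).
\]
In these bases, the structure constants of composition and of tensor product are non-negative integers independent of $\Bbbk$.
\end{corollary}
\begin{proof}
A morphism of $\cat B(\FS)$ with apex $\FS$ is an isomorphism class of module functors from $\FS$ to this pullback. Evaluation at the empty set identifies these with isomorphism classes of objects. So they freely generate the monoid $\Hom_{\Heis}(u,v)$, and we apply $\Bbbk\otimes_{\mathbb N}-$.
\end{proof}

\subsection{Faithfulness}

Forgetting module structures might identify different spans of spans. We show that it does not, and that no other nonempty representation loses information either.

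\begin{theorem}\label{thm:faithful}
Every representation $R$ of $\Heis$ on a nonempty groupoid is faithful. More precisely, given finitely many distinct standard diagrams $D_i:P^aQ^b\to P^cQ^d$, there are connected 2-morphisms $W_i$ such that $W_i$ has multiplicity $\delta_{ij}$ in $R(D_j)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, the second statement implies the first. By Theorem~\ref{thm:class}, we may assume that $R$ acts on $\X=\cat F(\rho)$. Let $D_i$ have quadruple $(k_i,l_i,\pi_i,\tau_i)$. Choose a state $x$ with at least $b+k_i+2$ particles for every $i$.

By Lemma~\ref{lem:value}, $R(D_i)$ has apex $\X$, and an object $y$ of this apex has source state $f^{b+k_i}y$. The finitely supported permutations of $\Omega(x)$ come from automorphisms of $x$, and they act transitively on the injections $[b+k_i]\to\Omega(x)$. So by Lemma~\ref{lem:particles}(b), exactly one component of the apex has source state isomorphic to $x$. Let $W_i$ be the restriction of $R(D_i)$ to this component. It is enough to show that $W_i=W_j$ implies $i=j$.

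An equivalence between $W_i$ and $W_j$ sends an object $y$ to an object $y'$, and gives an isomorphism $\Aut(y)\cong\Aut(y')$. It also gives isomorphisms $\alpha:f^{k_i}y\to f^{k_j}y'$ and $\beta:f^{l_i}y\to f^{l_j}y'$, which are equivariant for these groups and satisfy
\[
\pi_j\circ f^a\alpha=f^c\beta\circ\pi_i,\qquad \tau_j\circ f^b\alpha=f^d\beta\circ\tau_i .
\]
The state $y$ has at least two particles, so the fixed set of $\Aut(y)$ in $[n]\sqcup\Omega(y)$ is exactly $[n]$. The same holds for $y'$. Hence $\Omega(\alpha)$ and $\Omega(\beta)$ restrict to bijections $\kappa:[k_i]\to[k_j]$ and $\lambda:[l_i]\to[l_j]$. Applying $\Omega$ to the two equations, and restricting to the fixed sets, gives \eqref{eq:coset}. So $D_i=D_j$.
\end{proof}

\begin{corollary}
Regard $C$ as a functor into the tame spans of~\cite{mv}. For every commutative ring $\Bbbk$, it remains faithful after applying $\Bbbk\otimes_{\mathbb N}-$ to all hom-monoids.
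\end{corollary}
\begin{proof}
In a tame span of spans, the part lying over a given pair of histories has finite automorphism groups and finite groupoid cardinality. So all multiplicities are finite, and they extend to $\Bbbk$-linear functionals. By Theorem~\ref{thm:faithful}, these recover the coefficients of any finite linear combination of standard diagrams.
\end{proof}

This property is lost on linearization. Over a field of characteristic $p$, the standard diagram consisting of $p$ nested clockwise circles is a basis element. It acts on representations of $S_n$ by the scalar $n(n-1)\cdots(n-p+1)$, which vanishes for every $n$.

\section{Deformations}\label{sec:deform}

\subsection{The $q$-deformed category}

Morton and Vicary~\cite[\S1.3]{mv} raise the prospect of combinatorial models for $q$-deformed categorifications, using vector spaces over $\mathbb F_q$ in place of sets. For the Heisenberg category the deformation is due to Licata and Savage~\cite{ls}, and it does act linearly on representations of the groups $GL_n(\mathbb F_q)$. It is obtained from $\Heis$ by changing three relations, which we write without subtraction:
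\begin{equation}\label{eq:q}
s\circ s=(q-1)s+q\,\id,\qquad \sigma'\circ\sigma=q\,\id,\qquad \sigma\circ\sigma'+q\,\eta\circ\eps'=q\,\id .
\end{equation}
For a positive integer $q$, these make sense in $\End(\X)$.

\begin{proposition}
For an integer $q\geq2$, the deformed category has no representation by spans on a nonempty groupoid.
\end{proposition}
\begin{proof}
Suppose we have a representation, and use the same letters for the images of the generators. The identity of $QP$ is a disjoint union of distinct connected 2-morphisms, one for each component of the apex. Comparing multiplicities in the third relation of \eqref{eq:q} shows that $\eta\circ\eps'=j\circ j^\dagger$, where $j$ is the inclusion of a union of components. Since $\eps'\circ\eta=\id$, the 2-morphisms $j^\dagger\circ\eta$ and $\eps'\circ j$ are mutually inverse. So $\eta=j\circ(j^\dagger\circ\eta)$ is a map. By Lemma~\ref{lem:unit}, we may assume that $(\eta,\eps)$ is a standard adjunction $f_!\dashv f^*$.

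For a span $F$, let $F(a,b)$ be the set of isomorphism classes in its fibre over the source $a$ and target $b$. A 2-morphism $F\to G$ induces a relation between $F(a,b)$ and $G(a,b)$. This sends composites to composites of relations, and sums to unions.

Fix a state $y$. Let $\Sigma$ be the subset of $PP(y,f^2y)=\Aut(f^2y)$ to which $s$ relates the identity. The relation is invariant under automorphisms of the target, so $s$ relates $t$ to exactly the elements of $t\Sigma$. The first relation of \eqref{eq:q} gives
\begin{equation}\label{eq:support}
\Sigma\Sigma=\Sigma\cup\{\id\}.
\end{equation}
Let $h\in PQ(fy,fy)$ be given by the history $y$. Following the three steps in \eqref{eq:sigma} shows that $\sigma$ relates $h$ to exactly the subset $\Sigma$ of $QP(fy,fy)=\Aut(f^2y)$.

By the second relation of \eqref{eq:q}, some $t\in\Sigma$ is related to $h$ by $\sigma'$. Then $\sigma\circ\sigma'$ relates $t$ to every element of $\Sigma$, so the third relation forces $\Sigma=\{t\}$. Since $\eps'\circ\eta=\id$, the cap $\eps'$ relates $\id\in QP(fy,fy)$ to something. Since $\eps'\circ\sigma=0$, it relates $t$ to nothing. So $t\neq\id$, and the two sides of \eqref{eq:support} have different sizes.
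\end{proof}

A model for this category based on $\mathbb F_q$ must therefore use some modification of $\cat{Span(Gpd)}$, such as a coarser equivalence relation on spans of spans.

\subsection{Other central charges}

The Heisenberg category of central charge $k\in\mathbb Z$, as presented in~\cite[Definition~1.1]{brundan}, has generators $s$, $\eta$, $\eps$ and a dot $\xi:P\to P$. The relations are \eqref{eq:cox}, the adjunction equations for $(\eta,\eps)$, the dot relation
\begin{equation}\label{eq:dot}
(\xi P)\circ s=s\circ(P\xi)+\id,
\end{equation}
and an inversion relation. For $k<0$, the morphism $PQ\oplus1^{\oplus(-k)}\to QP$ with components $\sigma$ and $(Q\xi^i)\circ\eta$, for $0\leq i<-k$, must be invertible. For $k\geq0$, the morphism $PQ\to QP\oplus1^{\oplus k}$ with components $\sigma$ and $\eps\circ(\xi^iQ)$, for $0\leq i<k$, must be invertible. Khovanov's category has central charge $-1$, and over a ring the case $k=1$ is related to it by a symmetry. The other values give nothing new in spans.

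\begin{proposition}
Suppose these relations hold in $\End(\X)$. If $|k|\geq2$, then $\X$ is empty. If $k=0$ and the fibres of the backward leg of $\xi$ have finite groupoid cardinality, as they do in the tame setting, then the span $P$ is empty.
\end{proposition}
\begin{proof}
If $k\leq-2$, then $\eta$ and $(Q\xi)\circ\eta$ are maps by Lemma~\ref{lem:invertible}. By Lemma~\ref{lem:unit}, we may assume that $P=f_!$ and that $\eps$ is a map. Then
\[
\xi=(\eps P)\circ P\big((Q\xi)\circ\eta\big)
\]
is a map $f_!\to f_!$, so it is invertible. If $k\geq2$, the same argument applies to $\xi^\dagger$ and the adjunction $Q\dashv P$ with unit $\eps^\dagger$. It shows that $P\cong f^*$ and that $\xi$ is invertible. In both cases $PP$ has apex $\X$, and \eqref{eq:dot} equates a map with a sum of two maps. Comparing backward legs shows that the fold functor $\X\sqcup\X\to\X$ is an equivalence, so $\X$ is empty.

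Now let $k=0$. For a history $h$ of $P$, let $r(h)$ be the cardinality of the fibre over $h$ of the backward leg of $\xi$. The crossing is an equivalence, sending each composable pair of histories $(h_2,h_1)$ to a pair $(h_2',h_1')$, and \eqref{eq:dot} gives $r(h_2')=r(h_1)+1$. The span $Q$ is isomorphic to the converse of $P$. So $PQ\cong QP$ shows that every source of a history of $P$ is isomorphic to the target of one. Hence every history of $P$ occurs, up to isomorphism, as some $h_2'$. The set of values of $r$ is therefore closed under subtracting $1$. These values are finite and non-negative, so there are none.
\end{proof}

\end{document}
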